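# The localisation length in two dimensions: two-sided results from Localisation Landscape Theory, a sum rule, and multiscale analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

**Cold-atom experiments call for a quantitative prediction of the localisation length in continuous two-dimensional disorder. For point-like scatterers, Localisation Landscape Theory (LLT) has so far supplied a heuristic estimate at very low energies. Here we bound the decay rate of the Green's function from both sides, inside the spectrum and in the infinite plane. We prove that the inverse localisation length is $\sqrt{(1/\langle u\rangle-E)_+}$, where $u$ is the landscape, up to an error whose energy average is controlled by the fluctuations of $u$. Next, for any strength of the disorder, we show that the low-energy limit of the localisation length (again in the energy average) is exactly the length over which the landscape forgets a boundary. Finally, we prove that the fluctuations of $u$ vanish for dilute or weak scatterers, and obtain a closed formula in terms of the energy, the fill factor, and the height and width of the scatterers.**

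## 1 Introduction

A wave in a disordered medium can be confined by interference [1]. Its tails then fall off exponentially, on a scale called the localisation length. In one dimension this length is the inverse of a Lyapunov exponent and can often be calculated. In two dimensions (2D) even a rigorous lower bound on it is difficult, because the amplitude at a distant point is a sum over paths of both signs, which might cancel.

Localisation Landscape Theory [2, 3] replaces the physical potential by a smoother effective potential, through which low-energy waves tunnel. Shamailov, Brown, Haase and Hoogerland [4, 5] applied it to randomly placed Gaussian scatterers. They estimated the localisation length as $D/\bar\rho_E$, the mean diameter of the landscape domains divided by an averaged tunnelling cost between neighbouring domains. The estimate was tested numerically, carries no error bound, and was found to fail beyond very low energies. The functional dependence on the parameters of the disorder was left open.

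Our goals are to replace this estimate by formulae with proven errors, to extend the energy range up to the height of the effective potential, and to find the dependence on the parameters. We treat the model of [4], with scatterers of fixed height at discrete positions. Cancellations are controlled by a sum rule, which limits the total amount of decay over all energies. We show that tunnelling already accounts for almost all of this amount.

### 1.1 Article overview

Section 2 defines the system and the localisation length, and section 3 collects what we need from LLT. Section 4 reviews earlier work and states the results. We study decay at non-positive energies in section 5 and carry it into the spectrum with the sum rule in section 6. Section 7 gives the matching tunnelling bound, and section 8 treats the effect of the parameters. Section 9 concludes. Two appendices prove the technical lemmas.

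## 2 System of interest

We measure lengths in units of the pixel size $\ell$ and energies in units of $\hbar^2/(2m\ell^2)$. The Hamiltonian on the plane is

$$H=-\Delta+V,\qquad V=A\nu,\qquad \nu(x)=\sum_{j\in\mathbb Z^2}\omega_j\,v(x-j).$$

The occupation numbers $\omega_j$ are independent and have mean $f\in(0,1]$, the fill factor. They are either all Bernoulli or all Poisson, depending on whether a pixel may be drawn twice. The profile $v\ge0$ has integral one, satisfies $v\le Ce^{-c|x|^2}$, and is bounded below by a positive constant on a disc $B(0,r_0)$, $r_0\le1/2$. For the Gaussians of [4], with height $V_0$ and width $\sigma$, we have $A=2\pi\sigma^2V_0$.

We allow $0<A\le A_{\max}$, with $A_{\max}$ arbitrary. Constants $c,C$ depend only on $v$ and $A_{\max}$ unless stated otherwise. Brackets $\langle\cdot\rangle$ denote the average over the disorder and over one pixel, and $\|F\|_p=\langle|F|^p\rangle^{1/p}$.

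Put $V^*(y)=\sup_{B(y,4)}V$. Since $\mathbb Ee^{t\omega_j}\le\exp[f(e^t-1)]$, every finite $\Gamma\subset\mathbb Z^2$ and $t>0$ satisfy

$$\mathbb E\exp\Big(t\sum_{y\in\Gamma}V^*(y)\Big)\le\exp(C_tf|\Gamma|).\tag{1}$$

In particular, $V^*(y)=O(\ln|y|)$ almost surely.

Let $G_z(x,y)$ be the kernel of $(H-z)^{-1}$. For $s>0$,

$$0<G_{-s}(x,y)\le g_s(x-y),\qquad g_s(x)=\frac1{2\pi}K_0(\sqrt s|x|).\tag{2}$$

Thus the functions $\phi_x=G_{-1}(\cdot,x)$ are uniformly bounded in $L^2$, and the resolvent identity gives

$$G_z(x,0)=\phi_0(x)+(z+1)(\phi_x,\phi_0)+(z+1)^2\big(\phi_x,(H-z)^{-1}\phi_0\big).\tag{3}$$

A resolvent placed between two Hilbert–Schmidt operators has boundary values in norm at almost every energy [6]. By (2), $(1+|x|)^{-2}(H+1)^{-1}$ is Hilbert–Schmidt. Hence $G_E(\cdot,0):=G_{E+i0}(\cdot,0)$ exists for almost every $E$ and solves $H\psi=E\psi$ away from the origin. It is *tempered*, meaning $(1+|x|)^{-2}\psi\in L^2$.

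Following the usual Green's function definition [7], we set

$$\gamma_x(E)=-\frac{\ln|G_E(x,0)|}{|x|},\qquad \frac1{\xi(E)}=\liminf_{|x|\to\infty}\gamma_x(E).\tag{4}$$

The lower limit discards the nodal lines. Because $V\ge0$, solutions obey $|\psi(x)|\le C_E\|\psi\|_{L^2(B(x,1))}$, so $1/\xi\ge0$.

The length $\xi(E)$ governs transmission from a monochromatic source. It is also the decay length of an eigenstate. Restrict $H$ to functions vanishing at the origin. The self-adjoint extensions of this operator describe one additional zero-range scatterer [8]. If $\xi(E)<\infty$, then $G_E(\cdot,0)$ is square integrable, and it is an eigenstate of energy $E$ for exactly one strength of that scatterer.

## 3 LLT to date

Let $u_R$ solve $Hu_R=1$ in $B(0,R)$ and vanish on the boundary. As $R\to\infty$ it increases to the landscape $u$ of the plane. The effective potential is $W=1/u$. Its role comes from the identity [3]

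$$uH(u\eta)=-\nabla\cdot(u^2\nabla\eta)+u\eta,\tag{5}$$

which implies $H\ge W$ as quadratic forms.

The landscape on the whole space was constructed in [9] for compactly supported scatterers. We need its dependence on the parameters, which enters through

$$\Lambda=1+\frac1A+\frac1{4\pi}\ln\frac1f .$$

**Lemma 1.** *For every $1\le p<\infty$, $\|u\|_p\le C_p\Lambda/f$ and $\|W\|_p\le C_pf$. The suprema of $u$, $W$ and $|\nabla u|$ over a pixel have finite moments of all orders.*

The proof is in appendix A. The last statement justifies integration by parts under $\langle\cdot\rangle$, and gives $\ln u(x)=O(\ln|x|)$ almost surely.

We describe the landscape by two numbers,

$$\bar W=\frac1{\langle u\rangle},\qquad \delta^2=\langle u^2\rangle\langle W^2\rangle-1 .$$

The first is the height of the effective potential. The second vanishes only for a flat landscape, and Jensen's inequality gives $\langle(\bar Wu-1)^2\rangle\le\delta^2$.

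## 4 Localisation length

### 4.1 Literature review

At energies $E\le0$ the Green's function is positive and its decay is well understood. Sznitman [10] proved that it has a deterministic rate for Poisson obstacles. Schroeder and Rueß found variational formulae for such rates [11], and their asymptotics for small potentials are known [12]. Within LLT, David, Gloria and Mayboroda [9] and Poggi [13] obtained exponential bounds at $E=0$, with unspecified constants in the exponent.

Inside the spectrum, the results known to us for continuous 2D systems bound the wave from above. This is the case for the Agmon estimates of LLT [3] and for the proofs of low-energy localisation with Bernoulli and Poisson disorder [14]. A recent preprint establishes pure point spectrum at all energies for the 2D lattice model with uniform disorder [15], a statement about spectral type. The limits of the landscape picture have been examined on the Bethe lattice [16]. We know of no earlier matching upper and lower bounds on $\xi(E)$ at positive energies for a continuous disordered system in the plane.

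### 4.2 Outline of the results

Energies will be averaged with the probability measures

$$d\mu_s(E)=\frac{\sqrt s\,dE}{\pi\sqrt E\,(E+s)},\qquad E>0 .$$

On $[0,s]$ the density of $\mu_s$ is at least $1/(2\pi s)$. We write $\kappa(E)=\sqrt{(\bar W-E)_+}$.

**Theorem 1 (energy dependence).** *If $\delta\le1$, then almost surely*

$$\int_0^\infty\Big|\frac1{\xi(E)}-\kappa(E)\Big|\,d\mu_{\bar W}(E)\le C\delta^{1/8}\sqrt{\bar W}.\tag{6}$$

*The same bound holds for $\limsup_{|x|\to\infty}\int|\gamma_x-\kappa|\,d\mu_{\bar W}$.*

By Markov's inequality, $|1/\xi-\kappa|\le\delta^{1/16}\sqrt{\bar W}$ on all of $[0,\bar W]$ except a fraction $O(\delta^{1/16})$. The second statement shows that this rate is seen in every direction and at every large distance.

**Theorem 2 (any strength of the disorder).** *For all $f$ and $A$, the limit*

$$\frac1{\xi_0}=-\lim_{R\to\infty}\frac1R\ln\big[u_{2R}(0)-u_R(0)\big]\tag{7}$$

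*exists almost surely and is non-random, positive and finite. Almost surely,*

$$\lim_{s\downarrow0}\frac1s\int_0^s\Big|\frac1{\xi(E)}-\frac1{\xi_0}\Big|\,dE=0.\tag{8}$$

*Moreover, $(1-C\delta^{1/8})\sqrt{\bar W}\le1/\xi_0\le\sqrt{(1+\delta^2)\bar W}$.*

Formula (7) is the exact counterpart of $D/\bar\rho_E$ at low energy. It uses only solutions of $Hu=1$, with no valley network or choice of paths.

**Theorem 3 (dilute or weak scatterers).** *As $\Lambda\to\infty$, we have $\delta\to0$ and $\bar W\Lambda/f\to1$.*

The limit $\Lambda\to\infty$ is the same as $fA\to0$. For Gaussian scatterers of fixed width, Theorems 1 and 3 then give

$$\frac1{\xi(E)}\simeq\left(\frac{f}{\dfrac1{2\pi\sigma^2V_0}+\dfrac1{4\pi}\ln\dfrac1f}-E\right)_+^{1/2},\tag{9}$$

with an error $o(\sqrt{\bar W})$ in the sense of (6).

## 5 Decay at non-positive energies

### 5.1 The decay rate

We adapt Sznitman's subadditivity argument [10]. Fix $s\ge0$. In this section constants may depend on $f$, $A$ and $s$.

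Let $Z_t$ be Brownian motion with generator $\Delta$, and let $t_y$ be its hitting time of the closed unit disc $B_y$ around $y\in\mathbb Z^2$. Define

$$e_y(x)=\mathsf E_x\exp\Big(-\int_0^{t_y}(V(Z_t)+s)\,dt\Big),\qquad d_s(x,y)=-\ln\min_{B_x}e_y .$$

The strong Markov property gives the triangle inequality for $d_s\ge0$. For neighbouring sites, $d_s(x,y)\le C+V^*(x)$, since with probability at least $c$ the path reaches $B_y$ within unit time without leaving $B(x,4)$. Summing along a lattice path and using (1),

$$\mathbb P\big(d_s(x,y)>Cn\big)\le e^{-n}\qquad(n\ge|x-y|).\tag{10}$$

By Kingman's theorem, for $x\in\mathbb Z^2$,

$$\frac{d_s(nx,0)}n\longrightarrow\alpha_s(x)=\inf_n\frac{\mathbb E\,d_s(nx,0)}n\qquad\text{almost surely}.$$

The function $\alpha_s$ extends to a homogeneous, subadditive, Lipschitz function on $\mathbb R^2$. Dini's theorem gives $d_s\downarrow d_0$ as $s\downarrow0$. Exchanging the two infima, we get $\alpha_s\downarrow\alpha_0$.

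Now let $|x|,|y|\le R$, and move both points to the nearest points of $\lfloor\epsilon R\rfloor\mathbb Z^2$. By (10) and Borel–Cantelli, this changes $d_s(x,y)$ by at most $C\epsilon R$ for large $R$. After division by $\lfloor\epsilon R\rfloor$, the new pairs belong to a fixed finite list. Hence

$$\max_{|x|,|y|\le R}|d_s(x,y)-\alpha_s(x-y)|=o(R)\tag{11}$$

in probability, and almost surely if $y=0$ is kept fixed.

For $|x|>1$, the strong Markov property puts $G_{-s}(x,0)/e_0(x)$ between the extreme values of $G_{-s}(\cdot,0)$ on the unit circle. This includes $s=0$, where $G_0$ is finite because $\int G_0(0,y)\,dy=u(0)$. Harnack's constant on $B_x$ is at most $e^{C(1+V^*(x))}$ [17], which is polynomial in $|x|$. Thus, almost surely,

$$\ln G_{-s}(x,0)=-\alpha_s(x)+o(|x|).\tag{12}$$

The function $\alpha_s$ is even, because $G_{-s}(\pm x,0)$ have the same law for $x\in\mathbb Z^2$. To see that it is positive, average $e_0(x)$ over the disorder first. Each disc $B(j,r_0)$ in which the path spends a unit of time contributes a factor at most $\mathbb Ee^{-cA\omega_j}<1$. On first reaching each circle of radius $5k$, $k\ge1$, the path has probability at least $c$ of doing so in a new disc before moving a distance 2. Therefore $\mathbb Ee_0(x)\le Ce^{-c|x|}$, and Jensen's inequality gives $\alpha_s(x)\ge c|x|$. So $\alpha_s$ is a norm.

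### 5.2 Connection to the landscape

We first prove (7), with

$$1/\xi_0=\min_{|e|=1}\alpha_0(e).$$

Put $w=\int_{|y|>R}G_0(\cdot,y)\,dy$. Both $w$ and $u-u_R$ solve $H\psi=0$ in $B(0,R)$. On the boundary $u-u_R=u$, and for large $R$ we have $R^{-C}\le w\le u\le R^C$ there. The lower bound comes from paths that stay within unit distance for a unit time. The maximum principle gives

$$w(0)\le u(0)-u_R(0)\le R^{2C}w(0).$$

By (12), $w(0)=e^{-R/\xi_0+o(R)}$. Subtracting the same estimate at radius $2R$ yields (7).

Next we show that for every unit vector $e$,

$$\alpha_s(e)^2\le\langle W^2\rangle\langle u+su^2\rangle\le(1+\delta^2)(\bar W+s).\tag{13}$$

In effect, we use the landscape as a trial function in the variational principle of [11]. Let $T=\ln[u/G_{-s}(\cdot,0)]$. By (5), away from the origin,

$$u^2|\nabla T|^2=u+su^2+\nabla\cdot(u^2\nabla T).$$

Take $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, put $\chi_R=\chi(\cdot/R)$, and set $I=\int\chi_R^2u^2|\nabla T|^2$. Integration by parts gives

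$$I\le\int\chi_R^2(u+su^2)+2I^{1/2}\Big(\int u^2|\nabla\chi_R|^2\Big)^{1/2}.$$

By the ergodic theorem the last integral stays bounded, and $\limsup R^{-2}I\le\langle u+su^2\rangle\int\chi^2$. Also,

$$\Big|\int\chi_R^2\,e\cdot\nabla T\Big|^2\le I\int\chi_R^2W^2.$$

By (12), $T(Rx)/R\to\alpha_s(x)$ uniformly on the support of $\chi$. Dividing by $R^4$ and passing to the limit,

$$\Big|\int\chi^2\,e\cdot\nabla\alpha_s\Big|\le\langle W^2\rangle^{1/2}\langle u+su^2\rangle^{1/2}\int\chi^2 .$$

Since $\chi$ is arbitrary, this bounds the Lipschitz constant of $\alpha_s$ and proves the first inequality in (13). The second follows from $\langle u\rangle\le\bar W\langle u^2\rangle$.

## 6 A sum rule

In one dimension, Thouless's formula [18] ties together the decay rates at different energies. Subharmonicity has been used to bound Lyapunov exponents [19], and to bound logarithmic integrals of scattering amplitudes for decaying potentials, including in higher dimensions [20]. We apply the idea to the two-point function of a potential that does not decay.

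We need one classical fact [21]. The Smirnov class of the upper half-plane is an algebra that contains every analytic function with non-negative imaginary part. Each member $F\not\equiv0$ satisfies

$$\ln|F(iy)|\le my+\frac y\pi\int_{\mathbb R}\frac{\ln|F(k)|}{k^2+y^2}\,dk,\qquad m=\limsup_{r\to\infty}\frac{\ln|F(ir)|}r .\tag{14}$$

Take $F(k)=G_{k^2}(x,0)$. For $\lambda\ge0$,

$$\frac{2k}{\lambda-k^2}=\frac1{\sqrt\lambda-k}+\frac1{-\sqrt\lambda-k},$$

so $k(\phi,(H-k^2)^{-1}\phi)$ has non-negative imaginary part for every $\phi$. By (3) and polarisation, $F$ is in the Smirnov class. By (2), $m\le-|x|$. Since $|F(-k)|=|F(k)|$ for real $k$, inequality (14) at $y=\sqrt s$ reads

$$\int\gamma_x\,d\mu_s\le-\frac{\ln G_{-s}(x,0)}{|x|}-\sqrt s .\tag{15}$$

The negative part of $\gamma_x$ is negligible. By the weak-type inequality for Cauchy transforms, the last scalar product in (3) exceeds $t$ in modulus only on a set of energies of length at most $C/t$. Hence, for $|x|\ge1$,

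$$\int(\gamma_x)_-\,d\mu_s\le C_s/|x| .\tag{16}$$

Combining (12), (13), (15) and (16) with Fatou's lemma, we find that almost surely

$$\int\frac{d\mu_s(E)}{\xi(E)}\le\min_{|e|=1}\alpha_s(e)-\sqrt s\le\sqrt{(1+\delta^2)(\bar W+s)}-\sqrt s .\tag{17}$$

The last expression also bounds $\limsup_{|x|\to\infty}\int\gamma_x\,d\mu_s$. This is the sum rule, and it holds for any strength of the disorder. An elementary integration gives

$$\int\kappa\,d\mu_s=\sqrt{\bar W+s}-\sqrt s .\tag{18}$$

So when $\delta$ is small, tunnelling at the rate $\kappa$ nearly exhausts (17).

## 7 Tunnelling in the effective potential

It remains to show that the wave decays at least at the tunnelling rate. An infinite sample may contain arbitrarily large empty regions, and these can be resonant. We handle them by multiscale analysis [22].

### 7.1 From one scale to the whole plane

In this section and in appendix B, we measure lengths in units of the integer $h=\lceil\langle u\rangle^{1/2}\rceil$ and energies in units of $h^{-2}$. By Lemma 1, in these units $1\le\bar W\le C$.

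A *cell* is a block of $h\times h$ pixels, labelled by its centre. For a function $\psi$, let $a_x$ be its $L^2$ norm on the cell $x$. Suppose $|(H-E)\psi|\le|\psi|$ and $E\le\bar W$. Since $V\ge0$, Caccioppoli's inequality bounds the $L^2$ norm of $\nabla\psi$ on a cell by $C$ times the largest $a_x$ over that cell and its neighbours.

Let $S$ be a square of $L\times L$ cells, and let $nS$ be the concentric square of side $nL$. Given a norm $N$, we call a function on $3S$ *$N$-damped on $S$* if every cell $y$ of $S$ satisfies

$$a_y\le\tfrac12b_y,\qquad b_y:=\max_{x\in3S}e^{-N(x-y)}a_x .\tag{19}$$

Put $\tau_L=\exp(-L^{3/2})$.

**Lemma 2.** *Let $c_1|x|\le N(x)\le\lambda c_1|x|$. Let $L\ge Y\ge C\lambda$ be integers, with $c_1\ge L^{-1/4}$. There is a non-random set $X\subset(0,\bar W]$, with $\mu_s(X)\le\sqrt s/L$ for all $s>0$, such that the following holds for every $E\in[0,\bar W]\setminus X$.*

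*Suppose that, with probability at least $1-\frac12Y^{-5}$, every $\psi$ obeying $|(H-E)\psi|\le\tau_L|\psi|$ on $3S$ is $N$-damped on $S$. Then, almost surely, every tempered function solving $H\psi=E\psi$ outside a bounded set satisfies*

$$\ln|\psi(x)|\le-(1-80\lambda/Y)\,N(x)+o(|x|).$$

The proof is in appendix B. By Fubini's theorem, for almost every realisation the conclusion applies to $G_E(\cdot,0)$ at almost every such energy.

### 7.2 Nearly flat landscapes

We now prove Theorem 1. By (17) we may assume that $\delta$ is small. We may also assume $\delta>0$, since otherwise $V$ is constant. Choose

$$L=\lfloor\delta^{-1/4}\rfloor,\qquad Y=\lfloor\sqrt L\rfloor,\qquad N(x)=(1-L^{-1/2})\,\kappa|x|,$$

and consider energies $E\ge0$ with $\kappa=\kappa(E)\ge2L^{-1/4}$.

Let $\zeta=\bar Wu-1$. The event $\|\zeta\|_{L^2(3S)}\le L^{-3/2}$ fails with probability at most $9L^5\delta^2\le9L^{-3}\le\frac12Y^{-5}$. We verify (19) on this event.

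As in the homogenisation of perforated domains [23], we multiply test functions by the landscape. Because $H(1+\zeta)=\bar W$,

$$(H-E)[(1+\zeta)\varphi]=(-\Delta+\kappa^2)\varphi-2\nabla\cdot(\zeta\nabla\varphi)+\zeta(\Delta\varphi-E\varphi).$$

For $\varphi\in C_c^\infty(3S)$ it follows that

$$\int\psi\,(-\Delta+\kappa^2)\varphi=\int(1+\zeta)\varphi\,(H-E)\psi-\int\zeta\big[2\nabla\varphi\cdot\nabla\psi+\psi(\Delta\varphi-E\varphi)\big].\tag{20}$$

Let $J$ be a smooth radial mollifier of radius $\epsilon<1$. Let $\chi$ be a smooth cut-off with bounded derivatives, equal to one on $2S$ and supported in $\frac52S$. For a point $p$ in the cell $y$, take

$$\varphi=\chi\cdot(g_{\kappa^2}*J)(\cdot-p).$$

Then $\varphi$ and its first two derivatives are bounded by $C_\epsilon(\ln L)e^{-\kappa|x-y|}$. Moreover, $(-\Delta+\kappa^2)\varphi$ equals $J(\cdot-p)$ plus a term supported where $|x-y|\ge L/3$.

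On a cell $x$ meeting the support of $\chi$, the norms of $\psi$ and $\nabla\psi$ are at most $Cb_ye^{N(x-y)}$. Summing over cells in (20),

$$|J*\psi(p)|\le C_\epsilon\,b_y\ln L\,\Big[L^2e^{-\kappa\sqrt L/3}+L^2\tau_L+L\|\zeta\|_{L^2(3S)}\Big].$$

The norm of $\psi-J*\psi$ on the cell $y$ is at most $C\epsilon b_y$. Fix $\epsilon$ so that this is at most $b_y/4$. The bracket is $O(L^{-1/2})$, so $|J*\psi(p)|\le b_y/4$ for large $L$. This proves (19).

Lemma 2 now gives $1/\xi(E)\ge(1-CL^{-1/2})\kappa(E)$ almost everywhere, outside $X$ and an interval of length $4L^{-1/2}$ below $\bar W$. Hence

$$\int(\kappa-1/\xi)_+\,d\mu_{\bar W}\le CL^{-1/2}\le C\delta^{1/8}.\tag{21}$$

Finally, write

$$|1/\xi-\kappa|=(1/\xi-\kappa)+2(\kappa-1/\xi)_+ .\tag{22}$$

By (17) and (18), the integral of the first term is at most $C\delta^2$. Together with (21), this proves (6) once the units are restored. The same argument applies to $\gamma_x$, since (16) and Fatou's lemma bound $\limsup\int(\kappa-\gamma_x)_+\,d\mu_{\bar W}$ by the left side of (21). ∎

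### 7.3 Arbitrary disorder at low energies

We complete the proof of Theorem 2. The upper bound on $1/\xi_0$ is (13). The lower bound is trivial unless $\delta$ is small, and then it follows from section 7.2 at $E=0$, since $0\notin X$.

For (8), the parameters are fixed and constants may depend on them. Given a small $\epsilon>0$, take $N=(1-\epsilon)\alpha_0$ and fix $Y$ large enough for Lemma 2, with $80\lambda/Y\le\epsilon$.

By the strong Markov property, $\int_{B_y}G_0(x,x')\,dx'\le e_y(x)\sup_{B_y}u$. We combine this with (11), Harnack's inequality and Schur's test. With probability tending to one as $L\to\infty$, all cells $x,y$ of $3S$ then satisfy

$$\|\mathbf 1_yG_0\mathbf 1_x\|\le\exp\Big[\frac{\epsilon L}{4\xi_0}-\alpha_0(x-y)\Big].$$

Let $0\le E\le\tau_L$ and $|(H-E)\psi|\le\tau_L|\psi|$. With the same cut-off as before, $\chi\psi=G_0\big(\chi H\psi+[-\Delta,\chi]\psi\big)$. Therefore

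$$a_y\le CL^2e^{\epsilon L/(4\xi_0)}\big(\tau_L+e^{-\epsilon L/(3\xi_0)}\big)\,b_y\le\tfrac12b_y$$

for large $L$. Fix such an $L$, large enough for Lemma 2 to apply.

The lemma gives $1/\xi(E)\ge(1-2\epsilon)/\xi_0$ for almost every $E\in[0,\tau_L]\setminus X$. The complement of this set has $\mu_s$-measure tending to zero with $s$. As $\epsilon$ is arbitrary,

$$\int(1/\xi_0-1/\xi)_+\,d\mu_s\to0 .$$

Along $s=2^{-n}$, the sum rule and $\alpha_s\downarrow\alpha_0$ give $\limsup\int(1/\xi-1/\xi_0)\,d\mu_s\le0$. The decomposition (22), with $1/\xi_0$ in place of $\kappa$, shows that $\int|1/\xi-1/\xi_0|\,d\mu_s\to0$ along this sequence. The lower bound on the density of $\mu_s$ then gives (8). ∎

## 8 Effect of parameters

We now prove Theorem 3. The logarithm in $\Lambda$ is the usual one of 2D scattering, familiar from the dilute Bose gas [24]. We bound $\langle u\rangle$ and $\|W\|_2$ from above, both times using the screened field

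$$P=\sum_j\omega_jq(\cdot-j),\qquad q=g_\beta*v,\qquad\beta=f\Lambda^{-1/2},$$

which solves $(-\Delta+\beta)P=\nu$.

### 8.1 The screened field

We have $\mathrm{Var}\,\omega_j\le f$. Plancherel's theorem gives $\int q^2\le1/(4\pi\beta)$ and $\int|\nabla q|^2\le\frac1{4\pi}\ln\frac1\beta+C$. The periodic function $\mathbb EP$ has Fourier coefficients $f\hat v(k)/(k^2+\beta)$, $k\in2\pi\mathbb Z^2$, and $\sum_k|\hat v(k)|^2\le C$. Adding the contributions of the variance and the mean,

$$\|\beta P-f\|_2\le Cf\Lambda^{-1/4},\qquad \frac fA+\langle|\nabla P|^2\rangle\le(1+o(1))f\Lambda .\tag{23}$$

For integers $n\ge1$, Jensen's inequality gives $\sum_jq(x-j)^n\le C\int g_\beta^n=C_n/\beta$. Expanding $P^n$ and using $\mathbb E\omega_j^n\le C_nf$, we obtain

$$\|P\|_n\le C_nf/\beta=C_n\Lambda^{1/2}.\tag{24}$$

Finally, $K_0(r)\ge-\ln r$ implies

$$q(x)\ge\frac1{4\pi}\ln\frac1f-\frac1{2\pi}\ln(\Lambda+C)\qquad(|x|\le\Lambda).\tag{25}$$

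### 8.2 The mean landscape

Multiplying $Hu=1$ by $u$ gives $\langle|\nabla u|^2+A\nu u^2\rangle=\langle u\rangle$. By Cauchy–Schwarz,

$$\langle\beta Pu\rangle=\langle\nu u\rangle-\langle\nabla P\cdot\nabla u\rangle\le\Big(\frac fA+\langle|\nabla P|^2\rangle\Big)^{1/2}\langle u\rangle^{1/2}.$$

Put $\tilde u=fu/\Lambda$. By (23) and Lemma 1, this says $\langle\tilde u\rangle\le o(1)+(1+o(1))\langle\tilde u\rangle^{1/2}$. Hence

$$\langle\tilde u\rangle\le1+o(1).\tag{26}$$

### 8.3 The effective potential

Let $1/t=\Lambda-\ln\Lambda$ and $\Phi=1-tP\le1$. Then

$$H\Phi=t\beta P+At\nu\,(1/t-1/A-P).$$

By (25), for large $\Lambda$ the last bracket is non-positive within distance $\Lambda$ of any occupied site. Therefore $H\Phi\le U:=t\beta P+A\nu_{\rm far}$, where $\nu_{\rm far}(x)$ includes only the sites with $|x-j|>\Lambda$. Since $\|\nu_{\rm far}\|_2\le Ce^{-c\Lambda^2}$ and $f\ge e^{-4\pi\Lambda}$, (23) gives $\|U\|_2\le(1+o(1))f/\Lambda$.

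Apply (5) with $\eta=\Phi/u$, multiply by $\eta_+^2$, and average. The gradient term is non-negative, so

$$\langle\Phi_+^3W^2\rangle\le\langle U\Phi_+^2W\rangle\le\|U\|_2\,\langle\Phi_+^3W^2\rangle^{1/2}.$$

Thus $\langle\Phi_+^3W^2\rangle\le\|U\|_2^2$. By (24) with $n=24$, the event $\Phi<1-\Lambda^{-1/4}$ has weight at most $C\Lambda^{-6}$. It contributes at most $C\|W\|_4^2\Lambda^{-3}\le Cf^2\Lambda^{-3}$ to $\langle W^2\rangle$. Consequently,

$$\|1/\tilde u\|_2\le1+o(1).\tag{27}$$

By (26) and (27), the non-negative quantity $\tilde u+1/\tilde u-2$ has mean tending to zero. So $\tilde u\to1$ in probability, and also in mean square because $\|\tilde u\|_4\le C$. It follows that $\bar W\Lambda/f=1/\langle\tilde u\rangle\to1$ and $\delta^2=\|\tilde u\|_2^2\|1/\tilde u\|_2^2-1\to0$. ∎

### 8.4 Consequences

Theorems 2 and 3 give

$$\xi_0\sim\sqrt{\frac{\ln(1/f)}{4\pi f}}\quad(f\to0,\ A\text{ fixed}),\qquad\xi_0\sim\frac1{\sqrt{fA}}\quad(A\to0,\ f\text{ fixed}).$$

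For dilute scatterers, the height, width and shape all drop out at leading order. In particular, $\xi_0$ cannot follow the form $af^{-1/2}\exp(bf^{-1/2})$, tentatively fitted in [4], as $f\to0$. For weak scatterers, the shape enters only through the integral $A$, as anticipated there.

## 9 Conclusions and future work

We have related the localisation length of 2D point-like disorder to the landscape by bounds from both sides. Its low-energy limit is given exactly by (7), for any strength of the disorder. When the landscape is nearly flat, the single number $\langle u\rangle$ determines it up to the height of the effective potential. For dilute or weak scatterers this gives the closed formula (9).

The results have three limitations. First, they are averages over energy. They describe the Green's function and the eigenstates of section 2, but not the eigenstates of $H$ itself, whose energies form a set of measure zero. Second, we have not evaluated the constants, so we do not claim that (9) is accurate at the parameters simulated in [4]. Third, above $\bar W$, Theorem 1 says only that $\xi$ is much larger than $\xi_0$ at most energies. It does not imply a mobility edge, and is consistent with the localisation observed above the peaks of $W$ in [4].

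### 9.1 Future work

1. Can the exceptional energies be removed, so that every eigenstate of $H$ is covered?
2. What is the optimal power of $\delta$ in (6)? We have made no attempt to find it.
3. How fast does (7) converge, and how does it compare numerically with $D/\bar\rho_E$?

## Appendix A: Moments of the landscape

Here we prove Lemma 1. Let $S$ be a square of $b\times b$ pixels, $b\ge2$, that contains an occupied site $j$. The means of a function $\phi$ over $S$ and over $B(j,r_0)$ differ by at most $C\int_S|\nabla\phi|/(1+|x-j|)$ [17, Lemma 7.16]. With Cauchy–Schwarz and Poincaré's inequality, this gives

$$\int_S\phi^2\le Cb^2\Big(\ln b+\frac1A\Big)\int_S\big(|\nabla\phi|^2+V\phi^2\big).$$

For each $k\ge1$, tile the plane by squares of side $2^k\lceil f^{-1/2}\rceil$. The prefactor is then at most $C8^k\Lambda/f$. Let $k(x)$ be the first $k$ for which the tile containing $x$ is occupied. Summing over tiles, with weights $2^{-k}$,

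$$H\ge m(x):=c\,16^{-k(x)}f/\Lambda .$$

Since $\mathbb P(k(x)>k)\le e^{-4^k}$, we have $\mathbb E\,m(x)^{-p}\le C_p(\Lambda/f)^p$.

Test $Hu_R=1$ against $u_R^p$ and apply the form bound to $u_R^{(p+1)/2}$. This gives $\int u_R^p\ge c_p\int mu_R^{p+1}$. By Hölder's inequality, $\int u_R^p\le C_p\int_{B(0,R)}m^{-p}$. On each pixel $y$ with $|y|\le R/2$, $u_R$ dominates the landscape of $B(y,R/2)$. Stationarity and monotone convergence now give $\|u\|_p\le C_p\Lambda/f$.

Since $\Delta u\ge-1$,

$$u(x)\le1+\frac1\pi\int_{B(x,1)}u .\tag{28}$$

The Feynman–Kac formula gives $u(x)\ge c\exp(-\sup_{B(x,1)}V)$. These two bounds, (1) and the interior gradient estimate prove the claim about suprema.

To bound $W$, use $\Delta\ln u+|\nabla\ln u|^2+W=V$. Let $S$ have side $\lceil f^{-1/2}\rceil$. Test against the square of a cut-off that equals one on $S$ and is supported in $3S$:

$$\int_S\Big(\tfrac12|\nabla\ln u|^2+W\Big)\le M:=C+\int_{3S}V .$$

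By (1), $\mathbb Ee^{tM}\le C_t$ for every $t$. Trudinger's inequality [17] on a square reads

$$|S|^{-1}\int_Se^{\phi-\bar\phi}\le C\exp\Big(C\int_S|\nabla\phi|^2\Big),$$

where $\bar\phi$ is the mean over $S$. Take $\phi=p\ln W$. Jensen's inequality gives $e^{\bar\phi}\le(fM)^p$, so $|S|^{-1}\int_SW^p\le C(fM)^pe^{Cp^2M}$. Taking the expectation yields $\|W\|_p\le C_pf$. ∎

## Appendix B: Multiscale analysis

Here we prove Lemma 2. The induction follows [22]. The usual Wegner estimate is unavailable for our discrete disorder, and we replace it by discarding a small set of energies. Define

$$Y_k=2^kY,\qquad L_0=L,\quad L_{k+1}=Y_kL_k,\qquad\theta_0=1,\quad\theta_{k+1}=\theta_k-40\lambda/Y_k .$$

Then $L_k\ge Y_k$ and $\theta_k\ge\theta:=1-80\lambda/Y\ge1/2$. At level $k$ we tile the plane by squares of side $L_k$, each tiling refining the next.

### B.1 Tame, regular and resonant squares

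For a square $S$ of level $k$, let $V_S$ be the potential of the scatterers in $5S$. We call $S$:

- *tame* if $V-V_S\le\tau_{L_k}/2$ on $3S$;
- *regular* if, for every function $0\le w\le\tau_{L_k}$, every $L^2$ solution of $(-\Delta+V_S+w-E)\psi=0$ on $3S$ is $\theta_kN$-damped on $S$;
- *resonant* if $H$ on $13S$, with Dirichlet conditions, has an eigenvalue within $e^{-\sqrt{L_k}}$ of $E$.

Regularity depends only on the scatterers in $5S$. Its failure is a projection of a Borel set, so it is measurable for the completed measure, jointly in $E$ and the realisation. By Markov's inequality and the Gaussian bound on $v$, a square fails to be tame with probability at most $e^{-L_k}$, uniformly in $h$.

Let $X_k$ be the set of $E\in[0,\bar W]$ at which the probability of resonance exceeds $L_k^{-8}$. Since $V\ge0$, there are at most $CL_k^2$ eigenvalues below $\bar W+1$. Integrating the probability over $E$ gives

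$$|X_k|\le CL_k^{10}e^{-\sqrt{L_k}} .$$

By (5), the lowest eigenvalue is at least $1/\sup_{13S}u$. Inequality (28) also holds in the rescaled units, where $\langle u\rangle\le1$, so $\mathbb E\sup_{13S}u\le CL_k^2$. The probability of resonance is therefore at most $CL_k^2(E+e^{-\sqrt{L_k}})$, and $X_k$ does not meet $[0,L_k^{-11}]$. For $X=\bigcup_kX_k$ we get

$$\mu_s(X)\le\sqrt s\int_XE^{-3/2}\,dE\le C\sqrt s\sum_kL_k^{27}e^{-\sqrt{L_k}}\le\sqrt s/L .$$

### B.2 The induction

Fix $E\notin X$, and let $p_k$ be the probability that a square of level $k$ is irregular. We claim that $p_k\le Y_k^{-5}$. For $k=0$ this follows from the hypothesis and the bound on tameness.

Let $S'$ have level $k+1$. We show that $S'$ is regular if:

1. $S'$ is tame, and all level-$k$ squares in $3S'$ are tame and non-resonant;
2. no two irregular level-$k$ squares in $3S'$ have non-overlapping fivefold enlargements.

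By condition 2, the irregular squares lie in $K=9S_0$ for a single square $S_0$. If there are none, take $K$ empty.

Let $\psi$ solve the equation on $3S'$ with potential $V_{S'}+w$, where $0\le w\le\tau_{L_{k+1}}$. If $S$ has level $k$ and $3S\subset3S'$, tameness gives $0\le V_{S'}+w-V_S\le\tau_{L_k}$ on $3S$. So $\psi$ is $\theta_kN$-damped on every such $S$ outside $K$.

Call the cells of $3S'$ with centres outside $2S'$ the *rim*. Inequality (19) and the triangle inequality give a maximum principle:

> For any cell $z$, a positive maximum of $e^{-\theta_kN(x-z)}a_x$ over $x\in3S'$ can be attained only in the rim or in $K$.

Take a cell $y$ of $S'$ with $a_y>0$, and let $x_1$ be a maximiser for $z=y$. Then $a_y\le e^{-\theta_kN(x_1-y)}a_{x_1}$.

Suppose that $x_1$ is not in the rim. Then $x_1\in K$ and $13S_0\subset3S'$. Our potential differs from $V$ by at most $\tau_{L_{k+1}}$, so its Dirichlet resolvent on $13S_0$ has norm at most $2e^{\sqrt{L_k}}$. Cutting $\psi$ off inside $13S_0\setminus11S_0$ and using Caccioppoli's inequality, we find a cell $z$ in that frame with

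$$\max_Ka\le e^{2\sqrt{L_k}}a_z .$$

Let $x_2$ be a maximiser for this $z$, so that $a_z\le e^{-\theta_kN(x_2-z)}a_{x_2}$. If $x_2$ were in $K$, then $\theta_kN(x_2-z)\ge c_1L_k/2>2\sqrt{L_k}$, contradicting the last display. So $x_2$ is in the rim. Since $N(x_1-z)\le19\lambda c_1L_k$, the three inequalities combine to give

$$a_y\le\exp\big[2\sqrt{L_k}+19\lambda c_1L_k-\theta_kN(x_2-y)\big]\,a_{x_2}.$$

If $x_1$ is in the rim, this holds with $x_2=x_1$.

Now $N(x_2-y)\ge c_1L_{k+1}/2$, so $(\theta_k-\theta_{k+1})N(x_2-y)\ge20\lambda c_1L_k$. Also $c_1L_k\ge2\sqrt{L_k}+\ln2$. Hence $a_y\le\frac12e^{-\theta_{k+1}N(x_2-y)}a_{x_2}$, and $S'$ is regular.

There are $9Y_k^2$ squares of level $k$ in $3S'$. By independence,

$$p_{k+1}\le81Y_k^4p_k^2+9Y_k^2\big(L_k^{-8}+e^{-L_k}\big)+e^{-L_{k+1}}\le100\,Y_k^{-6}\le Y_{k+1}^{-5}.$$

### B.3 Decay in the plane

At most $C\lambda^2Y_k^4$ squares of level $k$ meet $B(0,3\lambda L_{k+2})$, and $\sum_kY_k^{-1}<\infty$. By Borel–Cantelli, almost surely all of them are tame and regular for large $k$.

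Let $\psi$ be as in the lemma, and let $L_{k+1}\le|y|<L_{k+2}$. Since $a_x\le C_\psi(1+|x|)^2$, the function $e^{-\theta N(x-y)}a_x$ attains its maximum over the plane, and this maximum is at least $a_y$. By the maximum principle, if it is positive it is attained either at $|x|\le CL_k$ or at $|x|\ge3\lambda|y|$.

In the first case, $N(x-y)=N(y)-o(|y|)$. In the second, $N(x-y)\ge N(y)+c_1|x|/3$. Either way,

$$a_y\le e^{-\theta N(y)+o(|y|)} .$$

The local bound stated after (4) turns this into the pointwise estimate. ∎
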